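\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\exc}{\operatorname{exc}}

\title[The regularity threshold for the Falconer problem]{The regularity threshold for the Falconer distance problem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $d\ge3$ and $\gamma<1$ we construct a $C^{1,\gamma}$ Riemannian metric on $\R^d$ and a compact set of Hausdorff dimension greater than $d-\frac32$ whose distance set has dimension zero. In particular, Falconer's conjecture fails for these metrics. For $C^{1,1}$ metrics we prove that dimension greater than $\frac{d+1}2$ forces a pinned distance set of positive measure.
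\end{abstract}
\maketitle

\section{Introduction}
The distance set of a compact set $E\subset\R^d$, $d\ge2$, is
\[\Delta(E)=\{|x-y|:x,y\in E\}.\]
Falconer \cite{Fal85} proved that $\Delta(E)$ has positive Lebesgue measure when $\dH E>\frac{d+1}2$, and his conjecture says that $\dH E>\frac d2$ is enough. The exponent was lowered by Bourgain \cite{Bou}, Wolff \cite{Wol}, Erdo\u gan \cite{Erd}, Guth--Iosevich--Ou--Wang \cite{GIOW}, Du--Iosevich--Ou--Wang--Zhang \cite{DIOWZ} and Du--Ou--Ren--Zhang \cite{DORZ}, among others. A recent preprint of OpenAI \cite{OAI} proves the conjecture; see also \cite{ILLLR,BIY}. Wang \cite{Wang} extends it to smooth positively curved norms.

On a $d$-dimensional Riemannian manifold $(M,g)$ without boundary, one asks the same question about
\[\Delta_g(E)=\{d_g(x,y):x,y\in E\},\qquad \Delta_{g,x}(E)=\{d_g(x,y):y\in E\}.\]
The exponent $\frac{d+1}2$ follows from Peres--Schlag \cite{PS}; see also \cite{EIT}. Iosevich--Liu--Xi \cite{ILX} obtained $\frac54$ on surfaces. Jian--Liu--Xi \cite{JLX} obtained $\frac d2+\frac14$ in even dimensions and $\frac d2+\frac14+\frac1{4d}$ in odd dimensions. All these results assume that $g$ is smooth. The question makes sense for any continuous metric, and every small ball of such a metric is almost Euclidean. One might therefore expect smoothness to be a matter of convenience.

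Our main result shows that this is far from true. Let $g_0$ be the Euclidean metric. For a modulus of continuity $\omega$ put
\[\|h\|_\omega=\|h\|_{C^1}+\sup_{0<|p-q|\le1}\frac{|\nabla h(p)-\nabla h(q)|}{\omega(|p-q|)}.\]

\begin{theorem}\label{t1}
Let $d\ge2$, and let $\omega$ and $s$ be given by one of the following:
\begin{enumerate}
\item[(a)] $\omega(x)=x^\gamma$ and $s=1+\gamma$, where $0<\gamma<1$;
\item[(b)] $\omega(x)=x\,(A+\log\frac1x)^A$ and $s=2$, where $A>2$.
\end{enumerate}
Let $\alpha<d-2+\frac1s$ and $\epsilon>0$. Then there are a Riemannian metric $g$ on $\R^d$, equal to $g_0$ outside the unit cube and with $\|g-g_0\|_\omega<\epsilon$, and a compact set $E$, such that
\[\dH E\ge\alpha\qquad\text{and}\qquad\dH\Delta_g(E)=0.\]
\end{theorem}

The example can be placed in a large flat torus, so it also occurs on compact manifolds. By (a), the conjecture is false for $C^{1,\gamma}$ metrics for every $\gamma<1$ and every $d\ge3$. By (b), sets of any dimension below $d-\frac32$ occur even when $g$ misses $C^{1,1}$ only by a logarithm. At $C^{1,1}$ the phenomenon disappears.

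\begin{theorem}\label{t2}
Let $g$ be a $C^{1,1}$ Riemannian metric on a manifold $M$ of dimension $d\ge2$, and let $E\subset M$ be a Borel set with $\dH E>\frac{d+1}2$. Then $\Delta_{g,x}(E)$ has positive Lebesgue measure for some $x\in E$.
\end{theorem}

Thus, for every $d\ge4$, Falconer's exponent $\frac{d+1}2$ is valid for all $C^{1,\gamma}$ metrics if and only if $\gamma=1$. Below that regularity the threshold jumps from at most $\frac{d+1}2$ to more than $d-\frac32$. We do not reach the exponent $\frac d2$ for $C^{1,1}$ metrics, and Theorem \ref{t1} has no bearing on smooth ones. We also do not know whether $d-\frac32$ is optimal in (b), or whether the conjecture can fail on a $C^{1,\gamma}$ surface.

The closest earlier counterexamples concern polygonal norms \cite{KL} and certain strictly convex norms \cite{BDN}. They exploit a degenerate unit ball, whereas here every tangent space is Euclidean. For the wave equation, the critical role of $C^{1,1}$ was found by Smith--Sogge \cite{SmSo} and Smith \cite{Smi}. Our proof of Theorem \ref{t2} borrows Smith's idea of smoothing at the square root of the wavelength.

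The proof of Theorem \ref{t1} starts from Hartman's observation \cite{Har} that geodesics of a $C^{1,\gamma}$ metric can branch. If all shortest paths from $X$ to $Y$ pass through a point $p$, then $d_g(x,y)=d_g(x,p)+d_g(p,y)$. It is then easy to thin $X$ and $Y$ until they span few distances. The obstacle is to funnel \emph{all} shortest paths between two large sets through finitely many points. Drawing the paths directly onto a finite family of curves needs too much room once the sets have dimension greater than about $\frac{d-1}s$. We remove one dimension at a time instead. A planar metric, crossed with $\R^{d-2}$, draws the paths into finitely many hyperplanes, and this restricts only a two-dimensional projection of the sets. Inside each hyperplane the problem unfolds to an exactly Euclidean one in $\R^{d-1}$, and we repeat. The restrictions are imposed at widely separated scales, as in Falconer's sets with large intersection \cite{Fal94}, so their costs in dimension do not add up.

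In Section \ref{s2} we state two main propositions and deduce the theorems. The propositions are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of the two lemmas which make geodesics merge.

\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$, where $C$ is independent of the scale parameters, and $A\sim B$ if $A\lesssim B\lesssim A$. A \emph{tensor} is a field of symmetric bilinear forms. A \emph{geodesic} is always a length-minimizing curve. The first coordinate of $\R^k$ is called $t$. For a compact interval $J$ of positive length, $S(J)$ is the slab $\{t\in J\}$. A \emph{crossing segment} of $S(J)$ is its intersection with a line on which $t$ is not constant.

\section{Standard reductions and the main estimates}\label{s2}
We may assume that $d-2<\alpha<d-2+\frac1s$; in particular $\alpha<d-1$. Put
\[\Lambda(x)=\omega(x)/x,\qquad\Omega(x)=x\,\omega(x)\qquad(0<x\le1).\]
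In both cases $\omega$ increases, $\Lambda$ decreases, $|\Omega'|\lesssim\omega$ and $|\Omega''|\lesssim\Lambda$. Hence $\Omega(|x|)$ is a $C^1$ function near the origin of $\R^n$, and its gradient has modulus of continuity $O(\omega)$. Moreover,
\begin{equation}\label{osgood}
\Theta(w):=\sum_{j\ge0}\Lambda(2^{-j}w)^{-1/2}\longrightarrow0\qquad\text{as }w\to0.
\end{equation}
This is the property that fails for $\omega(x)=x$.

We use three facts about metrics $g_0+h$ on $\R^k$, where $h\ge0$ is a tensor with $\|h\|_{C^1}\le1$.
\begin{enumerate}
\item[(G1)] Geodesics are $C^2$ and solve the geodesic equation (see \cite{SS}). So along a geodesic of bounded length the direction varies by $O(\|\nabla h\|_\infty)$.
\item[(G2)] If $h_i\to h$ uniformly, then any sequence of $(g_0+h_i)$-geodesics with bounded endpoints has a subsequence converging uniformly to a $(g_0+h)$-geodesic.
\item[(G3)] If $h'\ge h$, and $h'=h$ at all points of all $(g_0+h)$-geodesics from $x$ to $y$, then the two metrics have the same geodesics from $x$ to $y$.
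\end{enumerate}
Here (G2) follows from the Arzel\`a--Ascoli theorem and (G3) from the definition.

Call a probability measure $\mu$ on $[0,1]^d$ \emph{admissible} if it has constant density on each dyadic cube of some generation, and $\mu(Q)\le\sigma^\alpha$ for every dyadic cube $Q$ of every side $\sigma$. The closed cubes of that generation with positive mass are the \emph{cubes of $\mu$}. A \emph{refinement} of $\mu$ is $\mu$ itself or an admissible measure supported in the interiors of the cubes of $\mu$. Lebesgue measure on the unit cube is admissible.

\begin{lemma}\label{refine}
Let $\mu$ be admissible and $C\ge1$. The following holds for all small dyadic $\rho$. Suppose that the interior of each dyadic $\rho$-cube $Q$ of positive mass contains an open set $W_Q$, carrying a compactly supported probability measure $\nu_Q$ with
\[\nu_Q(B(x,\sigma))\le C(\sigma/\rho)^\alpha\qquad\text{for all }x\text{ and }\sigma.\]
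Then $\mu$ has a refinement supported in $\bigcup_QW_Q$.
\end{lemma}
\begin{proof}
The measure $\sum\mu(Q)\nu_Q$ agrees with $\mu$ on dyadic cubes of side at least $\rho$. It gives a cube of side $\sigma<\rho$ mass $O(\rho^{d-\alpha}\sigma^\alpha)$, which is at most $\sigma^\alpha$ for small $\rho$. Now average it over the dyadic cubes of a sufficiently fine generation.
\end{proof}
On cubes where no restriction is wanted, we take $W_Q$ to be the whole interior.

\begin{lemma}\label{level}
If $f$ is continuous on a closed cube of side $\rho$, then some level set of $f$ carries a probability measure $\nu$ with $\nu(B(x,\sigma))\le2d(2\sigma/\rho)^{d-1}$ for all $x$ and $\sigma$.
\end{lemma}
\begin{proof}
Let $c$ be a median of $f$. Join two independent uniform points of the cube by changing one coordinate at a time. With probability at least $\frac12$, the two points are neither both in $\{f<c\}$ nor both in $\{f>c\}$, and then the path meets $\{f=c\}$. Its $i$-th edge lies on a uniformly distributed line parallel to $e_i$. So for some $i$, the projection of $\{f=c\}$ along $e_i$ has measure at least $\rho^{d-1}/(2d)$. Lift normalized Lebesgue measure on this projection to the lowest point of each fiber.
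\end{proof}

The first main proposition funnels all geodesics between two sets through finitely many segments. We need the case $k=d$, $\Phi=\mathrm{id}$. The general form is for the induction.

\begin{prop}\label{p1}
Let $1\le k\le d$, let $\mu$ be admissible, and let $X,Y$ be disjoint sets, each a union of cubes of $\mu$. Let $\Phi:X\cup Y\to\R^d$ be bi-Lipschitz on $X$ and on $Y$, and put $F=(\Phi_1,\dots,\Phi_k)$. Suppose that $\Phi_1<\min J$ on $X$ and $\Phi_1>\max J$ on $Y$. Then for every $\epsilon>0$ there are
\begin{itemize}
\item a refinement $\mu'$ of $\mu$ and an interval $J'\subset J$,
\item a tensor $h\ge0$ on $\R^k$, supported in $S(J)$, with $\|h\|_\omega<\epsilon$,
\item a finite family $\mathcal I$ of disjoint crossing segments of $S(J')$ on which $h=0$,
\end{itemize}
such that every $(g_0+h)$-geodesic from $F(X\cap\supp\mu')$ to $F(Y\cap\supp\mu')$ meets $S(J')$ exactly in a member of $\mathcal I$.
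\end{prop}

The next lemma, proved in Section \ref{s5}, makes this conclusion survive later changes of the metric. Here and below, $c_d>0$ is a sufficiently small dimensional constant.

\begin{lemma}\label{gate}
Let $I\subset[0,1]^d$ be a segment of a line $\ell$. Let $h$ be a tensor with $\|h\|_\omega<\infty$ and $h=0$ on $I$. Suppose that $h\ge c\,\Omega(\dist(\cdot,\ell))\,g_0$ on a neighborhood $N$ of $I$, for some $c>0$. Then there is $\eta>0$ with the following property. Let $H\ge0$, $\|H\|_{C^1}\le c_d$ and $H=h$ on $N$. If a $(g_0+H)$-geodesic stays within $\eta$ of $I$, and its endpoints are within $\eta$ of the two endpoints of $I$, then it contains the midpoint of $I$.
\end{lemma}

The second main proposition is an $L^2$ estimate for phases with only two bounded derivatives.

\begin{prop}\label{p2}
Let $\phi(x,y)$ be within $c_d$ of $|x-y|$ in $C^{1,1}(B(e_d,4c_d)\times B(0,4c_d))$. Let $\mu_1,\mu_2$ be probability measures on $B(0,c_d)$ and $B(e_d,c_d)$, respectively, with $\mu_i(B(x,\sigma))\lesssim\sigma^\kappa$. Fix a small $\varepsilon>0$. For large $R$, let $\phi_R$ be the convolution of $\phi$ with an even mollifier at scale $R^{-1/2-\varepsilon}$. Then
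\[\int\!\!\int_{|\lambda|\sim R}\Big|\int e^{i\lambda\phi_R(x,y)}\,d\mu_1(y)\Big|^2d\lambda\,d\mu_2(x)\lesssim R^{d+1-2\kappa+3d\varepsilon}.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal R_n$ be the family of open boxes obtained from $(0,1)^d$ by $n$ rounds of bisection, using the coordinate directions in turn. We construct successive refinements $\mu_n$ with supports $E_n$, tensors $H_n\ge0$, compact sets $Z_n$ with $\supp H_n\subset Z_n\subset[0,1]^d$, finite sets $P_n$, and numbers $\epsilon_n>0$. Call a tensor $H\ge0$ \emph{$n$-close} if $H=H_n$ on $Z_n$ and $\|H-H_n\|_\omega\le\epsilon_n$. We require the following.
\begin{enumerate}
\item[(i)] $E_n\subset\bigcup\mathcal R_n$, and the convex hull of $E_n\cap R$ misses $Z_n$ for each $R\in\mathcal R_n$.
\item[(ii)] Let $H$ be $n$-close, $g=g_0+H$, and let $x,y\in E_n$ lie in different boxes of $\mathcal R_n$. Then $d_g(x,y)=d_g(x,p)+d_g(p,y)$ for some $p\in P_n$.
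\item[(iii)] For $n\ge1$, all the distances in (ii), for all $n$-close $H$, lie in one finite union $U_n$ of intervals $I$ with $\sum|I|^{1/n}\le2^{-n}$.
\item[(iv)] $\epsilon_{n+1}\le\epsilon_n/2$, and every $(n+1)$-close tensor is $n$-close.
\end{enumerate}
Start with an admissible $\mu_0$ supported in the open cube, $H_0=0$, $Z_0=P_0=\emptyset$ and $\epsilon_0<\min(\epsilon,c_d)$.

Suppose that stage $n$ is complete. By Lemma \ref{refine} we may assume that $E_n\subset\bigcup\mathcal R_{n+1}$. Consider a box $R\in\mathcal R_n$ both of whose halves meet $E_n$, in sets $X$ and $Y$. Let $t$ be the coordinate being bisected, and let $S(J)$ be a slab strictly between $X$ and $Y$. Choose a compact neighborhood $K_R\subset R\setminus Z_n$ of the convex hull of $X\cup Y$. Let $0\le\zeta\le1$ be a smooth cutoff, supported in $K_R$ and equal to $1$ near that hull.

Apply Proposition \ref{p1} with $k=d$, and replace $X,Y$ by their refined versions. If $h$ is small enough, then by (G2) the geodesics from $X$ to $Y$ of both $g_0+h$ and $g_0+\zeta h$ stay in the interior of $\{\zeta=1\}$. So they are the same geodesics. Discard the segments of $\mathcal I$ which they do not use. For each remaining segment $I$, with line $\ell_I$, let $I'$ be its middle third. Choose a smooth cutoff $\zeta_I\ge0$, equal to $1$ near $I'$ and supported in a small neighborhood of $I'$ which lies in $K_R\cap S(J')$ and misses the other segments. For a small $\delta>0$ put
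\[h_R=\zeta h+\delta\sum_I\zeta_I\,\Omega(\dist(\cdot,\ell_I))\,g_0.\]

Treat the boxes $R$ one after another, and let $H_{n+1}=H_n+\sum_Rh_R$. We can arrange that $\|H_{n+1}-H_n\|_\omega\le\epsilon_n/2$. Let $Z_{n+1}$ be the union of $Z_n$ and the sets $K_R\cap S(J)$. Let $P_{n+1}$ be the union of $P_n$ and the midpoints of the segments $I'$. Then (i) holds, and (iv) holds as soon as $\epsilon_{n+1}\le\epsilon_n/2$.

By (G3), every $(g_0+H_{n+1})$-geodesic from $X$ to $Y$ contains one of the segments $I'$. By (G2), if $\epsilon_{n+1}$ is small and $H$ is $(n+1)$-close, every $(g_0+H)$-geodesic from $X$ to $Y$ has a subarc as close as we like to some $I'$. Lemma \ref{gate} shows that it meets $P_{n+1}$. This proves (ii) for pairs in the same box of $\mathcal R_n$. For the other pairs, (ii) follows from (iv).

To obtain (iii), treat the points $p\in P_{n+1}$ one after another. Let $f$ be the $(g_0+H_{n+1})$-distance to $p$. Take $\rho$ small in Lemma \ref{refine}, and let $N_p$ be the number of $\rho$-cubes $Q$ of positive mass. Apply Lemma \ref{level} to $f$ on the concentric cube of half the side in each $Q$, obtaining a level $c_Q$. Since $\alpha<d-1$, we may refine with
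\[W_Q=\{x\in\operatorname{int}Q:|f(x)-c_Q|<\delta_p\},\]
where $\delta_p>0$ is as small as we please. Choose it so that
\[N_p^2(8\delta_p)^{1/(n+1)}\le2^{-n-1}/\#P_{n+1}.\]
Finally, decrease $\epsilon_{n+1}$ so that passing to any $(n+1)$-close tensor changes distances in the unit cube by less than $\min_p\delta_p$. A distance realized through $p$ is then within $4\delta_p$ of one of the $N_p^2$ numbers $c_Q+c_{Q'}$. This gives (iii) and completes the induction.

By (iv), $H_n$ converges to a tensor $H$ which is $n$-close for every $n$. Put $g=g_0+H$ and $E=\bigcap E_n$. A weak limit of the measures $\mu_n$ is a probability measure on $E$ which gives balls of radius $\sigma$ mass $O(\sigma^\alpha)$. Hence $\dH E\ge\alpha$. Two distinct points of $E$ lie in different boxes of $\mathcal R_n$ for all large $n$, so their distance lies in $U_n$ for all large $n$. By (iii), $\dH\Delta_g(E)=0$.
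\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take a Frostman measure of exponent $\kappa>\frac{d+1}2$ on a compact subset of $E$ in one chart. Choose two points of its support which are very close to each other. After an affine change of coordinates and a rescaling of $g$, these points are $0$ and $e_d$, and $g$ is as close as we like to $g_0$ in $C^{1,1}(B(0,10))$. Let $\mu_1,\mu_2$ be the normalized restrictions of the measure to $B(0,c_d/2)$ and $B(e_d,c_d/2)$.

We claim that $\phi=d_g$ satisfies the hypothesis of Proposition \ref{p2}; compare \cite{KSS}. The mollifications of $g$ are uniformly close to $g_0$ in $C^2$. By Gr\"onwall's inequality their geodesic flows, and hence their exponential maps and the inverses of these, are uniformly $C^1$-close to the Euclidean ones. The gradient of a distance function consists of the unit covectors at the two ends of the geodesic. So the distance functions of the mollified metrics are uniformly $C^2$-close to $|x-y|$ on the relevant balls. They converge uniformly to $\phi$, which proves the claim.

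Let $\nu_x$ and $\nu_x^R$ be the images of $\mu_1$ under $\phi(x,\cdot)$ and $\phi_R(x,\cdot)$. For dyadic $R$, let $\Pi_R$ be the Littlewood--Paley projection on the line. Since $\|\phi-\phi_R\|_\infty\lesssim R^{-1-2\varepsilon}$ and $\nu_x^R$ has bounded support,
\[\|\Pi_R(\nu_x-\nu_x^R)\|_{L^1}\lesssim R^{-2\varepsilon},\qquad\|\Pi_R\nu_x^R\|_{L^1}\lesssim\|\Pi_R\nu_x^R\|_{L^2}+R^{-1}.\]
Choose $\varepsilon$ with $d+1-2\kappa+3d\varepsilon<0$. Plancherel's theorem and Proposition \ref{p2} give
\[\sum_R\int\|\Pi_R\nu_x\|_{L^1}\,d\mu_2(x)<\infty.\]
So for $\mu_2$-almost every $x$, the probability measure $\nu_x$ is absolutely continuous. It is carried by $\Delta_{g,x}(E)$.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s3}
The proof rests on a planar metric which draws geodesics onto a grid of lines. For integers $B\ge1$ and $m\ge2$ put
\[r=\frac{m^{-s}}{\log m},\qquad\mathcal L=\Big\{\text{lines }u=\frac{a+bt}m:\ a,b\in\Z,\ |b|\le Bm\Big\}.\]
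Divide $J$ into five equal intervals, and call the middle three $J^-,J^0,J^+$, from left to right. For $\ell\in\mathcal L$, let $q_\ell^\pm$ be the point of $\ell$ above the midpoint of $J^\pm$.

\begin{lemma}\label{planar}
Fix $J$, $B$, $M\ge1$ and $\epsilon>0$. For every large $m$ there is a function $V\ge0$ on $\R^2$, supported in $S(J)$ and vanishing on every line of $\mathcal L$, with $\|V\|_\omega<\epsilon$ and $\|V\|_{C^1}=o(1)$ as $m\to\infty$, for which the metric
\[g_2=(1+V)(dt^2+du^2)\]
has the following property. Let $\ell\in\mathcal L$, and let $P,P'$ be points with $|t|\le M$ at vertical distance at most $2Br$ from $\ell$. For either sign, if $J^\pm\subset[t(P),t(P')]$, then every geodesic from $P$ to $P'$ passes through $q_\ell^\pm$.
\end{lemma}

We postpone the proof to Section \ref{s5}.

\begin{proof}[Proof of Proposition \ref{p1}]
We use induction on $k$. For $k=1$ take $h=0$ and $J'=J$. Let $k\ge2$. Write points of $\R^k$ as $(t,u,z)$ with $z\in\R^{k-2}$, and call $(t,u)$ the \emph{planar part}. Fix an integer $M$ with $|\Phi|\le M$. Fix an integer $B\ge1$ bounding the slope of every line that joins the planar parts of a point of $F(X)$ and a point of $F(Y)$.

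\emph{Step 1: moving the sets to a grid.}
Let $Q\subset X\cup Y$ be a dyadic $\rho$-cube. By invariance of domain, $\Phi(\operatorname{int}Q)$ contains a closed axis-parallel cube $\tilde Q$ of side $c\rho$, where $c>0$ depends only on $\Phi$. Take an integer $K\ge10/(c\rho)$ and put $K'=(2MK)!$. Choose $t_Q\in K^{-1}\Z$ in the middle half of the first side of $\tilde Q$. The \emph{grid points} of $Q$ are the points $(t_Q,u)$ with $u\in(K'/m)\Z$ in the middle half of the second side of $\tilde Q$. A line joining a grid point for $X$ to a grid point for $Y$ belongs to $\mathcal L$. Indeed, their abscissae differ by $j/K$, where $j$ divides $K'$, so its slope and intercept lie in $m^{-1}\Z$.

Let $W_Q$ be the set of interior points of $Q$ whose image has its planar part in an open square of side $2r$ centered at a grid point of $Q$. Take normalized Lebesgue measure on the part of $\tilde Q$ lying over the concentric closed squares of side $r$, and let $\nu_Q$ be its image under $\Phi^{-1}$. For $r\le\sigma\le\rho$ and $m$ large,
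\[\nu_Q(B(x,\sigma))\lesssim\Big(\frac\sigma\rho\Big)^{d-1}+\frac{K'}{\rho m}\Big(\frac\sigma\rho\Big)^{d-2}\lesssim\Big(\frac\sigma\rho\Big)^\alpha,\]
because $\alpha<d-1$ and $s(\alpha-d+2)<1$. The resulting bound extends to $\sigma<r$, where the measure is uniform, and it is trivial for $\sigma>\rho$. Its constant does not depend on $\rho$. So we may fix $\rho$ as in Lemma \ref{refine}, then $K$, and then a large $m$.

Refine $\mu$ accordingly. Take $V$ from Lemma \ref{planar}, with $\|V(dt^2+du^2)\|_\omega<\epsilon/2$, and write $d_2$ for the distance of $g_2$. From now on $\ell$ ranges over the finitely many lines joining a grid point for $X$ to one for $Y$. Let $X_\ell$ be the union of the new cubes in $X$ that lie over a square centered on $\ell$, and define $Y_\ell$ likewise. Every remaining pair $(x,y)$ belongs to some $X_\ell\times Y_\ell$. Choose an interval $J_1\subset J^0$ over which these lines are pairwise disjoint.

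\emph{Step 2: unfolding.}
Fix $\ell$. Let $p$ be its point above the midpoint of $J_1$, and let $e$ be its unit direction with $t$ increasing. For a planar point $P$, put $\tau(P)=e\cdot(P-p)$, and let $v(P)$ be the signed vertical distance from $\ell$ to $P$. The planar parts of $F(X_\ell)$ and $F(Y_\ell)$ lie in the parallelograms
\begin{align*}
T^-&=\{|v|\le2Br,\ -M\le t\le\textstyle\max_X\Phi_1\},\\
T^+&=\{|v|\le2Br,\ \textstyle\min_Y\Phi_1\le t\le M\}.
\end{align*}
Define $a=-d_2(\cdot,p)$ on $T^-$ and $a=d_2(\cdot,p)$ on $T^+$.

Since $V\ge0$ and $V=0$ on $\ell$, the only geodesic between two points of $\ell$ is the segment. By Lemma \ref{planar}, every geodesic from $P\in T^-$ to $P'\in T^+$ therefore contains the segment $[q_\ell^-,q_\ell^+]$. In particular it has length $a(P')-a(P)$.

Let $Z\in S(J_1)$ be a planar point with $|v(Z)|\le r$. The geodesics from $P$ to $Z$ and from $P$ to $p$ both pass through $q_\ell^-$. Hence
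\[d_2(P,Z)\ge-a(P)+\tau(q_\ell^-)+|Z-q_\ell^-|.\]
Arguing in the same way on the right, we get
\begin{equation}\label{calib}
d_2(P,Z)\ge\tau(Z)-a(P),\qquad d_2(Z,P')\ge a(P')-\tau(Z),
\end{equation}
and each inequality is strict unless $Z\in\ell$.

The function $a$ is Lipschitz. A geodesic from $P\in T^-$ to $p$ is straight until it reaches $S(J)$, and by (G1) it makes a small angle with $e$. Moving $P$ a short distance $\beta$ in the direction $e$ therefore shortens it by at least $\beta/2$. So $a$ increases at rate at least $\frac12$ in the direction $e$ on $T^-$, and similarly on $T^+$. It follows that $(a,v)$ is bi-Lipschitz on each parallelogram. Evaluating $a,v,z$ at $F$, we obtain maps
\[\Phi_\ell=(a,z,v,\Phi_{k+1},\dots,\Phi_d),\qquad F_\ell=(a,z)\in\R^{k-1},\]
and $\Phi_\ell$ is bi-Lipschitz on $X_\ell$ and on $Y_\ell$.

\emph{Step 3: the induction.}
The map $\pi_\ell(P,z)=(\tau(P),z)$ is an orthogonal projection onto $\R^{k-1}$. It is an isometry on the \emph{wall} $\ell\times\R^{k-2}$, on which $\tau$ is an increasing affine function of $t$. For an interval $J_*\subset J_1$, let $J_*^\ell$ be the corresponding interval of values of $\tau$. Let $J_2$ be the middle third of $J_1$. Choose $0<\eta<r$ so small that the strips $\{|v|\le2\eta\}\cap S(J_1)$ of the different lines are disjoint, and that each set $\{|v|\le2\eta,\ \tau\in J_2^\ell\}$ lies in the interior of $S(J_1)$. Let $\zeta_\ell\ge0$ be a smooth function of $v$, equal to $1$ for $|v|\le\eta$ and to $0$ for $|v|\ge2\eta$.

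Treat the lines one after another. Apply the case $k-1$ to the current parts of $X_\ell$ and $Y_\ell$, the map $\Phi_\ell$, and the interval $J_*^\ell$. Here $J_*=J_2$ for the first line, and afterwards $J_*$ is the interval of $t$ returned for the previous line. We obtain a tensor $h_\ell\ge0$ on $\R^{k-1}$, as small as we like, and a finite family of segments. Let $\mu'$ and $J'$ be the final measure and interval. Put
\[\tilde h_\ell=\zeta_\ell\,\pi_\ell^*h_\ell,\qquad g_\ell=g_2+dz^2+\tilde h_\ell,\qquad h=V(dt^2+du^2)+\sum_\ell\tilde h_\ell.\]
We choose the $h_\ell$ so small that $\|h\|_\omega<\epsilon$, and that two further properties hold. First, by (G1), the geodesics considered below are graphs over the first coordinate axis. Second, by (G2) and Step 2, every $g_\ell$-geodesic from $F(X_\ell)$ to $F(Y_\ell)$ satisfies $|v|<\eta$ inside $S(J_1)$.

Let $x\in X_\ell$ and $y\in Y_\ell$ be points of $\supp\mu'$, and let $D$ be the $(g_0+h_\ell)$-distance from $F_\ell(x)$ to $F_\ell(y)$. Parametrize a $g_2$-geodesic between the planar parts of $F(x)$ and $F(y)$ by signed arclength from $p$, and call it $\Gamma_2$. Inside $S(J_1)$ we have $\Gamma_2(\tau)=p+\tau e$. The map $(\tau,z)\mapsto(\Gamma_2(\tau),z)$ therefore takes a $(g_0+h_\ell)$-geodesic from $F_\ell(x)$ to $F_\ell(y)$ to a curve of $g_\ell$-length $D$ from $F(x)$ to $F(y)$.

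Conversely, let $\Gamma$ be a $g_\ell$-geodesic from $F(x)$ to $F(y)$. Let $\Gamma_*=\Gamma\cap S(J_1)$, with endpoints $Z_-$ and $Z_+$. Along $\Gamma_*$ we have $\zeta_\ell=1$, so $g_\ell\ge\pi_\ell^*(g_0+h_\ell)$. Using \eqref{calib} on the other two parts of $\Gamma$, we find
\begin{align*}
\operatorname{length}_{g_\ell}\Gamma&\ge|F_\ell(x)-\pi_\ell Z_-|+\operatorname{length}_{g_0+h_\ell}(\pi_\ell\Gamma_*)+|\pi_\ell Z_+-F_\ell(y)|\\
&\ge D.
\end{align*}
The last step uses that $h_\ell$ vanishes on the two straight segments.

Thus equality holds throughout. Equality in \eqref{calib} puts $Z_-$ on the wall. Equality along $\Gamma_*$ shows that $\Gamma_*$ has no velocity normal to the wall. Hence $\Gamma_*$ lies in the wall, and $\pi_\ell\Gamma_*$ is part of a $(g_0+h_\ell)$-geodesic from $F_\ell(x)$ to $F_\ell(y)$. By the induction hypothesis, $\Gamma\cap S(J')$ is one of finitely many disjoint crossing segments in the wall, and $h$ vanishes on them. Segments in different walls are disjoint. Finally, $\Gamma$ misses the supports of the tensors $\tilde h_{\ell'}$ with $\ell'\ne\ell$. By (G3), the metrics $g_\ell$ and $g_0+h$ have the same geodesics from $F(x)$ to $F(y)$.
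\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s4}
Put $\eta=R^{-1/2-\varepsilon}$. By symmetry we may take $\lambda>0$. For $|\beta|\ge2$ we have $|\partial^\beta\phi_R|\lesssim\eta^{2-|\beta|}$. Also, with $I$ the identity matrix,
\begin{equation}\label{hess}
\nabla_y\phi_R=-e_d+O(c_d),\qquad\nabla_x\nabla_y\phi_R=-(I-e_d\otimes e_d)+O(c_d).
\end{equation}
Sobolev embedding on cubes of side $R^{-1}$ gives
\[\int|f|^2d\mu_2\lesssim R^{d-\kappa}\sum_{|\beta|\le d}R^{-2|\beta|}\|\partial^\beta f\|_{L^2(B(e_d,2c_d))}^2.\]
Applying $R^{-|\beta|}\partial_x^\beta$ to $e^{i\lambda\phi_R}$ produces an amplitude $a(x,y,\lambda)$ with
\[|\partial_{x,y}^{\beta'}(R\partial_\lambda)^ja|\lesssim\eta^{-|\beta'|}\qquad\text{for all }\beta',j.\]
We include smooth cutoffs in $x$ and $\lambda/R$ in $a$. It suffices to prove that
\begin{equation}\label{leb}
\iint\Big|\int e^{i\lambda\phi_R(x,y)}a(x,y,\lambda)\,d\mu_1(y)\Big|^2dx\,d\lambda\lesssim R^{1-\kappa+3d\varepsilon}.
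\end{equation}

Split $\mu_1$ into its restrictions $\mu_Q$ to cubes $Q$ of side $\eta$ and center $y_Q$. Let $T_Q(x,\lambda)$ be the contribution of $\mu_Q$ to the inner integral. Suppose that $|y-\tilde y|\ge R^{-1/2+2\varepsilon}$, and put $\Psi(x)=\phi_R(x,y)-\phi_R(x,\tilde y)$.

If $|y_d-\tilde y_d|\ge|y-\tilde y|/2$, then $|\Psi|\gtrsim|y-\tilde y|$ by \eqref{hess}, and we integrate by parts in $\lambda$. Otherwise \eqref{hess} gives a fixed direction in which the derivative of $\Psi$ is $\gtrsim|y-\tilde y|$, and we integrate by parts in that direction. Since $|\partial^\beta\Psi|\lesssim|y-\tilde y|\eta^{1-|\beta|}$ for $|\beta|\ge1$, each step gains a factor $(R\eta|y-\tilde y|)^{-1}\le R^{-\varepsilon}$. Such pairs are therefore negligible. The left side of \eqref{leb} is at most
\[CR^{3d\varepsilon}\sum_Q\iint|T_Q|^2\,dx\,d\lambda+O(R^{-d}).\]

On a fixed dilate of $Q$, subtract from $\phi_R(x,\cdot)$ its affine Taylor polynomial at $y_Q$. Since $R\eta^2\le1$, the remaining exponential times $a$ has bounded derivatives of all orders in $(y-y_Q)/\eta$, uniformly in $x$ and $\lambda$. Cut it off and expand it in a Fourier series. With $\hat\mu(\xi)=\int e^{iy\cdot\xi}d\mu(y)$, this gives
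\[|T_Q(x,\lambda)|\lesssim\sum_{n\in\Z^d}(1+|n|)^{-10d}\,\big|\hat\mu_Q(\lambda\nabla_y\phi_R(x,y_Q)+n/\eta)\big|.\]

Write $x=(x',x_d)$ and fix $x_d$. By \eqref{hess}, the map $x'\mapsto\nabla_{y'}\phi_R/\partial_{y_d}\phi_R$ has derivative close to the identity on a convex set. So $(x',\lambda)\mapsto\lambda\nabla_y\phi_R(x,y_Q)$ is injective, with Jacobian $\sim R^{d-1}$. The ball condition on $\mu_1$ gives
\[\int_{|\xi|\le L}|\hat\mu_Q(\xi)|^2\,d\xi\lesssim L^{d-\kappa}\mu_1(Q)\qquad(L\ge1).\]
Taking $L=CR(1+|n|)$ and summing in $n$, we obtain
\[\iint|T_Q|^2\,dx\,d\lambda\lesssim R^{-(d-1)}R^{d-\kappa}\mu_1(Q).\]
Summing in $Q$ proves \eqref{leb}.\qed

\section{Proof of Lemmas \ref{gate} and \ref{planar}}\label{s5}
Both lemmas follow from an iteration of the kind used by De Giorgi. It shows that a geodesic reaches a line in finite time, and it is the place where \eqref{osgood} enters.

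\begin{lemma}\label{merge}
Let $v:J\to\R^n$ be Lipschitz, $K\ge1$ and $0<w\le1$. Let $G\subset J$ meet each outer third of $J$ in measure at least $|J|/6$. Put
\[\mathcal E(a,b)=\int_a^b|v'|^2+\int_{G\cap[a,b]}\Omega(\min(|v|,w)).\]
Suppose that $\mathcal E(\min J,\max J)\le|J|\,\Omega(w)/24$ and $K\Theta(w)\le|J|/48$. Suppose also that
\begin{equation}\label{comp}
\mathcal E(a,b)\le K\beta\sqrt{\Omega(\beta)}
\end{equation}
whenever $a$ is in the left third, $b$ is in the right third, and $|v(a)|,|v(b)|\le\beta\le w$. Then $v=0$ on the middle third of $J$.
\end{lemma}
\begin{proof}
Let $\beta_j=2^{-j}w$. Let $a_j$ and $b_j$ be the first and last points where $|v|\le\beta_j$. We claim that they exist and lie in the outer thirds. This holds for $j=0$, because $G\cap\{|v|>w\}$ has measure at most $|J|/24$. Suppose that it holds up to $j$. By \eqref{comp} and the inequality $\Omega(\beta_{j+1})\ge\Omega(\beta_j)/4$,
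\[\big|G\cap[a_j,b_j]\cap\{|v|>\beta_{j+1}\}\big|\le4K\Lambda(\beta_j)^{-1/2}.\]
Adding these bounds, the points of $G$ where $|v|>\beta_{j+1}$ and which lie before $a_j$, or in $[a_j,b_j]$, have total measure at most
\[|J|/24+4K\Theta(w)<|J|/6.\]
So $a_{j+1}$ exists and lies in the left third. The same argument applies to $b_{j+1}$, and the claim follows. Now $v(a_j)\to0$, and $\int_{a_j}^{b_j}|v'|^2\to0$ by \eqref{comp}. Hence $v$ vanishes on the middle third.
\end{proof}

Let $\ell$ be a line with unit direction $e$. Let $\Gamma$ be a graph with bounded slope, differing from $\ell$ by an offset $v$. Its \emph{excess} over $[a,b]$ is
\[\exc(a,b)=\operatorname{length}(\Gamma|_{[a,b]})-e\cdot(\Gamma(b)-\Gamma(a)).\]
It is additive. If the metric is $g_0+h$ with $h\sim Ug_0$, where $0\le U\lesssim1$, then
\begin{equation}\label{exc}
\exc(a,b)\sim\int_a^b\big(|v'|^2+U(\Gamma)\big).
\end{equation}

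A geodesic minimizes the excess among curves with the same endpoints. Suppose that $U\lesssim\Omega(|v|)$ near $\ell$, and that $|v(a)|,|v(b)|\le\beta$. Compare the geodesic with the curve whose offset goes linearly to zero on an interval of length $\beta/\sqrt{\Omega(\beta)}=\Lambda(\beta)^{-1/2}$ at each end, and which follows $\ell$ in between. By \eqref{exc},
\begin{equation}\label{competitor}
\exc(a,b)\lesssim\beta\sqrt{\Omega(\beta)}\qquad\text{if }b-a\ge2\Lambda(\beta)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{gate}]
Near $I$, the tensor $h$ is nonnegative and vanishes on $I$. So $\nabla h=0$ on $I$. Thus $h\sim\Omega(\dist(\cdot,\ell))g_0$ on a thin cylinder in $N$ around the middle half $J$ of $I$. By (G1), for small $\eta$ the geodesic is a graph with bounded slope over $J$, with $|v|\le\eta$.

Take $G=J$. By \eqref{exc} and \eqref{competitor}, the bound \eqref{comp} holds for all small $w$, with a fixed $K$. Using \eqref{osgood}, fix $w$ so that $K\Theta(w)\le|J|/48$. The total excess over $J$ is $O(\eta\sqrt{\Omega(\eta)})$, so the remaining hypothesis of Lemma \ref{merge} holds for small $\eta$. Hence $v$ vanishes at the midpoint.
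\end{proof}

\begin{proof}[Proof of Lemma \ref{planar}]
Implicit constants may depend on $J,B,M,\epsilon$, but not on $m$. Put
\[w=\frac1{1000Bm^2},\qquad L=\frac{\log m}m.\]
Since $1<s\le2$ and $\Omega(w)$ is comparable to $m^{-2s}$ times a nonnegative power of $\log m$,
\begin{equation}\label{scales}
r=o\big(\sqrt{\Omega(w)}\big),\qquad\sqrt{\Omega(w)}=o(w/L)=o(1/m).
\end{equation}

\emph{Construction of $V$.}
For $y\in\R$, let $\mathcal N(y)$ be the set of $t$ such that $\dist(y+bt,\Z)<8mw$ for some integer $b$ with $1\le|b|\le2Bm$. For an interval $I$ with $|I|\ge L$ and for large $m$,
\begin{equation}\label{count}
|\mathcal N(y)\cap I|\le\sum_{1\le|b|\le2Bm}(|b||I|+1)\frac{16mw}{|b|}\le\frac{|I|}8.
\end{equation}
Let $G=\R\setminus\mathcal N(0)$. Above a point of $G$, distinct lines of $\mathcal L$ are at least $8w$ apart vertically. Above the $w/B$-neighborhood of $G$, they are at least $6w$ apart. Choose a smooth function $0\le\chi\le1$, supported in the intersection of this neighborhood with $J$, equal to $1$ on $G\cap(J^-\cup J^0\cup J^+)$, and with $|\chi^{(j)}|\lesssim w^{-j}$.

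Let $0\le\vartheta\le1$ be a smooth even function, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $f(x)=\vartheta(x/w)(\Omega(|x|)-\Omega(w))$. Regarding lines as functions of $t$, define
\[V(t,u)=\delta\,\chi(t)\Big(\Omega(w)+\sum_{\ell\in\mathcal L}f(u-\ell(t))\Big).\]
After multiplication by $\chi$, the terms of the sum have supports separated by $\gtrsim w$. Let $D(t,u)$ be the vertical distance to the nearest line of $\mathcal L$. Then
\begin{equation}\label{Vsize}
V(t,u)\sim\delta\,\chi(t)\,\Omega(\min(D(t,u),w)).
\end{equation}
In particular $V\ge0$, and $V$ vanishes on the lines.

We have $|V|\lesssim\delta\,\Omega(w)$ and $|\nabla V|\lesssim\delta\,\omega(w)$. Between points at distance $\sigma\le w$, the gradient changes by $O(\delta\,\omega(\sigma)+\delta\,\sigma\Lambda(w))=O(\delta\,\omega(\sigma))$. For $\sigma\ge w$ the same bound follows from the bound on $|\nabla V|$. Thus $\|V\|_{C^1}=o(1)$, and $\|V\|_\omega<\epsilon$ for a small $\delta>0$ independent of $m$. Fix such a $\delta$.

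\emph{The total excess.}
Let $\Gamma$ be a geodesic from $P$ to $P'$. By (G1) it is a graph $u=\ell(t)+v(t)$ with bounded slope. Compare it with the curve whose offset goes linearly to zero on an interval of length $r/\sqrt{\Omega(w)}=o(1)$ at each end. Since $V\lesssim\Omega(w)$,
\begin{equation}\label{total}
\exc(t(P),t(P'))\lesssim r\sqrt{\Omega(w)}=o(\Omega(w)).
\end{equation}
By \eqref{exc}, Cauchy--Schwarz and \eqref{scales}, it follows that $|v|=o(1/m)$ everywhere.

\emph{The other lines give no shortcut.}
We claim that for every interval $I\subset J^\pm$ with $L\le|I|\le2L$,
\begin{equation}\label{window}
\int_{G\cap I}\Omega(\min(|v|,w))\lesssim\int_I\big(|v'|^2+V(\Gamma)\big).
\end{equation}
The left side is at most $2L\,\Omega(w)$. There are three cases.

If $v$ oscillates by at least $w$ on $I$, then $\int_I|v'|^2\ge w^2/(2L)$. This is larger than $2L\,\Omega(w)$ by \eqref{scales}.

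If $|v|\le4w$ on $I$, then $D(\Gamma(t))=|v(t)|$ for $t\in G\cap I$, and \eqref{window} follows from \eqref{Vsize}.

In the remaining case, $|v|\ge3w$ on $I$, and $v$ stays within $w$ of a constant $v_0$. Let $t\in(G\cap I)\setminus\mathcal N(mv_0)$. The vertical distance from $\Gamma(t)$ to a line of $\mathcal L$ not parallel to $\ell$ is at least $8w-w$. Its distance to $\ell$ is at least $3w$, and its distance to any other line parallel to $\ell$ is at least $1/m-|v|\ge w$. So $V(\Gamma(t))\sim\Omega(w)$. By \eqref{count}, such $t$ fill at least three quarters of $I$. This proves \eqref{window}.

\emph{Conclusion.}
Apply Lemma \ref{merge} on $J^\pm$, with the set $G\cap J^\pm$. The hypothesis on this set follows from \eqref{count}. Summing \eqref{window} and using \eqref{exc}, we have $\mathcal E(a,b)\lesssim\exc(a,b)$ whenever $b-a\ge L$. So \eqref{total} gives the required bound on the total energy. Since $V\lesssim\Omega(|v|)$ near $\ell$, the estimate \eqref{competitor} gives \eqref{comp} with $K$ independent of $m$. Finally, $K\Theta(w)\to0$ by \eqref{osgood}. Hence $v=0$ at the midpoint of $J^\pm$, and $\Gamma$ passes through $q_\ell^\pm$.
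\end{proof}

\end{document}
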